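\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\uu{\mathcal U}
\def\ff{\mathcal F}
\def\bb{\mathcal B}
\def\qq{\mathcal Q}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Universal expansions below the Golden Ratio]{Universal expansions below the Golden Ratio and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expansions over the alphabet $\set{0,1}$ in bases $q$ smaller than the Golden Ratio, where the univoque set is trivial.
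Sidorov suggested that in such a base every interior point may have an expansion containing all finite words, unless $q$ is a Pisot number.
The published results on this problem stop at $\sqrt2$.
For all bases below the Golden Ratio we prove that this property holds if and only if no interior point has a bounded number of remainders at each step.
Moreover, if it fails, then $q$ is a non-reciprocal algebraic unit, and each of its other conjugates $p$ satisfies either $|p|<1$, or both $1<|p|<1.09$ and $|\re p|<0.56$.
This solves the problem except for a narrow class of nearly Pisot numbers.
Exact overlaps are allowed throughout.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Fix a \emph{base} $1<q<2$. All words and sequences in this paper are over the alphabet $\set{0,1}$.
For a sequence $c=(c_i)$ and a complex number $p$ with $|p|>1$ we write
\begin{equation*}
\pi_p(c):=\sum_{i=1}^{\infty}\frac{c_i}{p^i},
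\end{equation*}
and we call $c$ an \emph{expansion} of $x$ if $\pi_q(c)=x$.
The numbers having an expansion fill the interval $I:=[0,1/(q-1)]$. The elements of $I^\circ:=(0,1/(q-1))$ will be called \emph{interior points}.

How much freedom is there in choosing the expansion of a given number?
There is none on the \emph{univoque set} $\uu_q$ of numbers with a single expansion, whose dimension was studied by Komornik, Kong and Li \cite{KKL}.
At the other extreme, a number may have a \emph{universal} expansion in the sense of Erd\H os and Komornik \cite{EK}, i.e., one that contains every finite word.
For $x=1$ this strengthens the existence of arbitrarily long blocks of zeros, which holds in almost every base (see \cite{EJK90} and \cite[Theorem 1.5]{KKL}).

Sidorov \cite{Sid} proved that in each base almost every $x\in I$ has a universal expansion.
Let us call $q$ a \emph{universal base} if \emph{every} interior point has one.
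Let $G:=(1+\sqrt5)/2$. No base $q>G$ is universal, because then $(01)^\infty$ is a unique expansion.
For $q<G$ this obstruction disappears: every interior point has a continuum of expansions \cite{EJK90}.
We recall what else is known.

\begin{theorem}[\cite{EK}, \cite{AK}, \cite{Feng}]\label{t11}\mbox{}
\begin{enumerate}[\upshape (i)]
\item Pisot numbers are not universal bases.
\item Every $q\le\sqrt[3]{2}$ is a universal base.
\item If $q\le\sqrt2$ and $q^2$ is not a Pisot number, then $q$ is a universal base.
\end{enumerate}
\end{theorem}

Sidorov \cite[Section 1]{Sid} raised the possibility that every non-Pisot number $q<G$ is a universal base; see also Dajani and Jiang \cite{DJ}.
The proof of (iii) treats the even and the odd positions separately, and it needs $q^2\le 2$.
Our results concern the whole interval $(1,G)$.

For a word $u=u_1\cdots u_n$ we put
\begin{equation*}
T_ux:=q^nx-\sum_{i=1}^nu_iq^{n-i},\qquad R_n(x):=\set{T_ux\ :\ |u|=n}\cap I^\circ .
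\end{equation*}
Thus $R_n(x)$ is the set of interior \emph{remainders} of the expansions of $x$ after $n$ digits.
Different words may give the same remainder; this is an \emph{exact overlap}.

\begin{theorem}\label{t12}
A number $1<q<G$ is a universal base if and only if $\sup_n|R_n(x)|=\infty$ for every interior point $x$.
\end{theorem}

The main theorem shows that a single interior point without a universal expansion forces $q$ to be a Pisot number, or nearly so. Set
\begin{equation*}
\Omega:=\set{p\in\CC\ :\ 1<|p|<1.09,\quad |\re p|<0.56}.
\end{equation*}

\begin{theorem}\label{t13}
Assume that $1<q<G$ is not a universal base. Then
\begin{enumerate}[\upshape (i)]
\item $q$ is a root of a non-zero polynomial with coefficients in $\set{-1,0,1}$, and hence an algebraic unit;
\item $1/q$ is not a conjugate of $q$;
\item every conjugate $p\ne q$ of $q$ satisfies either $|p|<1$ or $p\in\Omega$.
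\end{enumerate}
\end{theorem}

\begin{corollary}\label{c14}
Let $1<q<G$ be a non-Pisot number. Then $q$ is a universal base in each of the following cases:
\begin{enumerate}[\upshape (a)]
\item $q$ is not a Perron unit (for instance, $q$ is rational or transcendental);
\item $q$ is reciprocal (for instance, $q$ is a Salem number);
\item $q$ has a conjugate $p\ne q$ with $|p|\ge1$ and $p\notin\Omega$ (for instance, $q$ is a totally real algebraic integer).
\end{enumerate}
In all these cases the numbers $\sum_{i=0}^n\pm q^i$, $n\ge0$, are dense in $\RR$.
\end{corollary}

The last property was known for non-Pisot $q\le\sqrt2$ \cite{AK} and for almost all $q$ \cite{PS}.

\begin{remark}
We do not settle Sidorov's problem completely. It remains open for the non-Pisot numbers satisfying (i)--(iii) of Theorem \ref{t13}.
We know no such number that fails to be a universal base.
Nor do we prove the stronger conjecture that the gaps between the sums of distinct powers of a non-Pisot number $q<G$ tend to zero (see \cite{AK}, \cite{Feng}).
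\end{remark}

The proofs have two parts. The first is a rigidity property: a closed invariant set in which the remainders spread fast enough is the whole of $I$.
It is an elementary topological relative of Hochman's entropy growth \cite{Hochman} and of the summation over scales in the recent proofs of the exact overlaps conjecture \cite{KK}, \cite{OpenAI}. Its last step, the addition of many small differences, goes back at least to \cite{EJK98}.
This part alone treats the bases without exact overlaps.

In the presence of overlaps we evaluate the expansions at a conjugate of $q$, following an idea of \cite{EK} and \cite{AK}; see also \cite{SS}.
In \cite{EK} and \cite{AK} it is enough to construct one suitable expansion of zero with the digits $-1,0,1$.
Here the point $x$ is prescribed and only two digits are available, so we have to steer the expansions of an arbitrary point.
This is the second part of the proof.
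The closest earlier result of this pointwise type seems to be that of Bandt \cite{Bandt}, who derived a Perron condition from the existence of a finite branching orbit.

Section \ref{s2} contains the preliminaries, and Section \ref{s3} the rigidity property.
Sections \ref{s4} and \ref{s5} develop two independent steering methods.
Theorem \ref{t13} is deduced in Section \ref{s6}, and the other results in Section \ref{s7}.

\section{Returning words and minimal sets}\label{s2}

\emph{From now on we assume that $1<q<G$.}
We have $T_{uv}=T_v\circ T_u$ and $T_u^{-1}(I^\circ)\subseteq I^\circ$.
A sequence $(c_i)$ is an expansion of $x$ if and only if all the remainders $T_{c_1\cdots c_n}x$ belong to $I$.
If they belong to $I^\circ$, then we call it an \emph{interior expansion}.
By \emph{reflection} we mean the change of $x$ to $\overline x:=1/(q-1)-x$ together with the exchange of the two digits. Note that $T_{\overline u}\,\overline x=\overline{T_ux}$.

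As in Baker \cite{Baker}, we use the interval spanned by the orbit of period two:
\begin{equation*}
J:=[a,b],\qquad a:=\frac1{q^2-1},\qquad b:=\frac q{q^2-1}.
\end{equation*}
Since $T_0a=b$ and $T_1b=a$, every interior point is sent into $J$ by a word $0^j$ or $1^j$, and $j$ is bounded on compact subsets of $I^\circ$.
A word $u$ is called \emph{returning} for $x\in J$ if $T_ux\in J$.

\begin{lemma}\label{l21}
There exist an integer $N_0$ and a non-increasing function $\alpha:J\to\set{1,\ldots,N_0}$ such that, setting $\beta(x):=\alpha(\overline x)$, the following hold for all $x\in J$.
\begin{enumerate}[\upshape (i)]
\item The words $10^{\alpha(x)}$ and $01^{\beta(x)}$ are returning for $x$.
\item We have $\alpha(x)=1$, or $\beta(x)=1$, or $\alpha(x)=\beta(x)=2$.
\item If $\beta(x)=1$, then $\alpha(T_{01}x)\ge\alpha(x)-2$.
\item $T_{10^{2j+1}}x\ge T_{(01)^j10}x$ for all $j\ge0$.
\end{enumerate}
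\end{lemma}

\begin{proof}
In the coordinate $y:=(x-a)/(b-a)\in[0,1]$ the maps $T_{01}$, $T_1$ and the reflection become $y\mapsto q^2y$, $y\mapsto q(y-1)$ and $y\mapsto1-y$.
Put $S_0:=0$ and $S_j:=q^{-2}+\cdots+q^{-j-1}$.
Since $q<G$, we have $S_{N_0}\ge1$ for some $N_0$.
Let $\beta(x)$ and $\alpha(x)$ be the smallest integers $j\ge1$ satisfying $y\le S_j$ and $1-y\le S_j$, respectively.

(i) The map $T_{01^j}$ becomes $y\mapsto q^{j+1}(y-S_{j-1})$, and it sends $[S_{j-1},S_j]$ onto $[0,1]$. The other word is treated by reflection.

(ii) We have $S_1+S_2>2G^{-2}+G^{-3}=1$. Hence $\beta(x)\ge2$ implies $\alpha(x)\le2$, and similarly with $\alpha$ and $\beta$ exchanged.

(iii) We may assume that $j:=\alpha(x)-1\ge3$. Then $y<1-S_j$, and
\begin{equation*}
1-q^2y>1-q^2+q^2S_j=2+q^{-1}-q^2+S_{j-2}>S_{j-2}.
\end{equation*}

(iv) Since $T_{100}-T_{011}=1+q-q^2>0$, replacing a block $100$ by $011$ decreases the remainder. We pass from $10^{2j+1}$ to $(01)^j10$ by $j$ such replacements.
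\end{proof}

Starting from a point of $J$, let us concatenate infinitely many non-empty words of length at most $N$, each returning for the current remainder.
We obtain an interior expansion, whose remainders lie in the compact subset $\bigcup_{|v|\le N}T_v^{-1}(J)$ of $I^\circ$.
In particular, every interior point has an interior expansion.

A closed set $K\subseteq I$ is called \emph{invariant} if it meets $I^\circ$ and $R_n(x)\subseteq K$ for all $x\in K$ and all $n$.
The closure of the \emph{orbit} $\bigcup_nR_n(x)$ of an interior point is invariant.
All invariant sets meet $J$. By compactness and Zorn's lemma, each of them therefore contains a \emph{minimal} one.
In a minimal set the orbit of each interior point is dense.

\begin{lemma}\label{l22}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $q$ is not a universal base, then there is a minimal set $K\ne I$.
\item An invariant set containing a non-degenerate interval is equal to $I$.
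\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the orbit of each interior point $x$ is dense in $I$.
Given any word $v$, it meets $T_v^{-1}(I^\circ)$, so that $T_{uv}x\in I^\circ$ for some $u$.
Repeating this for all words $v$ in turn we get a universal expansion.

(ii) The interval contains $T_v^{-1}(I)$ if $v$ is a long prefix of an expansion of its midpoint.
\end{proof}

For $|z|=1$ we write $Z(u):=\sum_{j=1}^{|u|}(2u_j-1)z^j$.
We say that $z$ is \emph{steerable} if there is an $N$ with the following property: for all $x\in J$ and $|w|=1$ there exists a returning word $u$ for $x$ such that $|u|\le N$ and $\re(wZ(u))\ge1$.

\begin{lemma}\label{l23}
Let $|z|=1$, and let $V$ be a continuous real function on the unit circle.
Assume that for each $|w|=1$ there is an $N(w)$ such that every $x\in J$ has a returning word $u$ with $|u|\le N(w)$ and
\begin{equation}\label{21}
\re(wZ(u))+V(w)-V(wz^{|u|})>0 .
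\end{equation}
Then $z$ is steerable.
\end{lemma}

\begin{proof}
For each $w$ only finitely many words are involved.
By continuity and compactness we may thus take $N(w)$ independent of $w$, and the left side of \eqref{21} at least some constant $c>0$.
Since $Z(uv)=Z(u)+z^{|u|}Z(v)$, a suitable concatenation $u$ of $k$ such words satisfies $\re(wZ(u))\ge kc-2\max|V|$.
\end{proof}

\section{A rigidity property}\label{s3}

The \emph{scale} of a number $\delta>0$ is the integer $k$ satisfying $q^{-1}<q^k\delta\le1$.
For a finite set $A\subset\RR$ and $y\in A$, let $\nu_A(y)$ be the number of different scales of the distances $|y-y'|$, $y'\in A\setminus\set{y}$.
We need a variant of Kraft's inequality.

\begin{lemma}\label{l31}
We have $\sum_{y\in A}4^{-\nu_A(y)}\le1$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $|A|\le1$ being obvious.
Let $\delta>0$ be the diameter of $A$. Cutting its convex hull into four equal parts, we split $A$ into proper subsets $A_1,\ldots,A_4$ of diameter at most $\delta/4$.
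Each $y\in A_i$ is at distance at least $\delta/2$ from some point of $A$.
Since $q<2$, this gives $\nu_A(y)\ge\nu_{A_i}(y)+1$.
\end{proof}

\begin{proposition}\label{p32}
Let $K$ be an invariant set. Let $(c_n)$ be a random expansion of a point $x_0\in K$, adapted to a filtration $(\ff_n)$, whose remainders $x_n$ lie in a fixed compact subset of $I^\circ$.
Assume that
\begin{equation*}
\mathbb P(x_{s+n}=y\mid\ff_s)\le m_n\quad\text{for all}\quad s\ge0,\ n\ge1,\ y\in\RR,
\end{equation*}
and that one of the following conditions holds with some $C,\gamma>0$:
\begin{enumerate}[\upshape (a)]
\item $m_n\le Ce^{-\gamma n}$;
\item $m_n\le Cn^{-\gamma}$, and for $x\in K$ and $n\ge2$ distinct points of $R_n(x)$ are at least $n^{-C}$ apart.
\end{enumerate}
Then $K=I$.
\end{proposition}

\begin{proof}
Let us say that the block of positions $(s,s+n]$ \emph{serves} the integer $t$ if
\begin{equation}\label{31}
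q^{-1}<q^{t-s-n}|y-x_{s+n}|\le1\quad\text{for some}\quad y\in R_n(x_s).
\end{equation}
We call $t-s-n$ the \emph{delay}.
The delays are bounded below by a constant because $I$ is bounded.
They are bounded above by an integer $\Delta_n\ge0$ depending only on $n$, because $y-x_{s+n}$ has at most $3^n$ possible values.
In case (b) we may take $\Delta_n=\lfloor C\log_qn\rfloor$.

The block serves exactly $\nu:=\nu_{R_n(x_s)}(x_{s+n})$ integers.
Conditioning on $\ff_s$ and using Lemma \ref{l31} we get $\EE\,4^{-\nu}\le m_n$. By Jensen's inequality,
\begin{equation}\label{32}
\EE\,\nu\ge\log_4(1/m_n).
\end{equation}

We claim that there is a $\kappa>0$ with the following property. For every integer $D\ge1$ there exist an integer $D'>D$ and random families $\bb(t)$ of disjoint blocks, contained in $(t-D',t-D]$ and serving $t$, such that
\begin{equation}\label{33}
\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\EE\,|\bb(t)|\ge\kappa .
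\end{equation}

In case (a) put $\kappa:=\gamma/(2\ln4)$. By \eqref{32} we may fix $n$ so large that each block of length $n$ serves on average at least $\kappa n$ integers with delay $\ge D$.
Let $\bb(t)$ consist of those blocks $(kn,kn+n]$, $k\ge0$, that serve $t$ with delay $\ge D$.
Then the sum in \eqref{33} is at least $\kappa n\lfloor(T-\Delta_n)/n\rfloor$.

In case (b) put $\kappa:=\gamma\ln q/(2C\ln4)$, and fix $n$ so large that each block of length $n$ serves on average at least $\kappa\Delta_n>0$ integers with delay $\ge D$.
A given $t$ is served in this way by at most $\Delta_n$ blocks of length $n$. Let $\bb(t)$ consist of the first of them, if there is any.
Then the sum in \eqref{33} is at least $\kappa(T-n-\Delta_n)$.
In both cases the claim holds with $D':=D+n+\Delta_n$.

Choose $0<\delta<1$ such that all remainders $x_n$ are at distance at least $\delta$ from the endpoints of $I$.
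Given a positive integer $N$, define the integer $D_1\ge1$ by $\delta/q\le Nq^{-D_1}<\delta$, and apply the claim successively with $D_1$, $D_2:=D_1'$, $D_3:=D_2'$, and so on.
For each $t$ the blocks obtained at different stages are disjoint.
Adding more than $N/\kappa$ of the relations \eqref{33}, we find an integer $t$ and a realization of $(c_n)$ for which $N$ disjoint blocks of $(0,m]$ serve $t$, where $m:=t-D_1$.

Replace the digits of the $i$th block by a word leading to the point $y$ of \eqref{31}. This changes $T_{c_1\cdots c_m}x_0$ by a number $h_i$ with $q^{-D_1-1}<|h_i|\le q^{-D_1}$.
The changes in different blocks add up. Therefore all the numbers
\begin{equation*}
x_m+\sum_{i\in S}h_i,\qquad S\subseteq\set{1,\ldots,N},
\end{equation*}
have the form $T_ux_0$. They belong to $I^\circ$ because $\sum|h_i|<\delta$, and hence they belong to $K$.
They span an interval of length $\sum|h_i|\ge\delta/q^2$, in which they leave no gap longer than $\delta/N$.
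Letting $N\to\infty$ we conclude that the closed set $K$ contains an interval of length $\delta/q^2$. Now apply Lemma \ref{l22} (ii).
\end{proof}

Let $|p|>1$. An invariant set $K$ is called \emph{$p$-flat} if for each $x\in K\cap I^\circ$ the number $\pi_p(c)$ is the same for all interior expansions $c$ of $x$.
Denoting this number by $\varphi_p(x)$ we get a bounded function satisfying
\begin{equation}\label{34}
\varphi_p(T_ux)=p^n\varphi_p(x)-\sum_{i=1}^nu_ip^{n-i}\quad\text{if}\quad |u|=n\quad\text{and}\quad T_ux\in I^\circ.
\end{equation}
It is continuous, because each prefix of an interior expansion of $x$ begins an interior expansion of every nearby point.

\begin{proposition}\label{p33}
Let $K\ne I$ be a minimal set. Then
\begin{enumerate}[\upshape (i)]
\item $q$ is a root of a non-zero polynomial with coefficients in $\set{-1,0,1}$;
\item $K$ is $p$-flat for every conjugate $p$ of $q$ with $|p|>1$;
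\item if $p$ is a conjugate of $q$ with $|p|=1$, then $1/p$ is not steerable.
\end{enumerate}
\end{proposition}

\begin{proof}
Call two words $u,v$ \emph{separated} if $T_{uu'}\ne T_{vv'}$ whenever $|uu'|=|vv'|$.
We first show that there is no $N$ such that every $x\in K\cap J$ has two separated returning words of length at most $N$.
Otherwise we start from a point of $K\cap J$, and choose repeatedly between the two words by tossing a fair coin.
Let $\ff_s$ be generated by the tosses made before time $s$.
Given $\ff_s$, the remainder $x_{s+n}$ determines the next $\lfloor n/N\rfloor-1$ tosses.
Thus Proposition \ref{p32} (a) yields $K=I$, a contradiction.

(i) If this fails, then the words of Lemma \ref{l21} (i) are separated.

(ii) Assume that some $x^*\in K$ has two interior expansions with different values of $\pi_p$.
If $u,v$ are sufficiently long prefixes of them, then $\pi_p(uu'0^\infty)\ne\pi_p(vv'0^\infty)$ for all words $u',v'$.
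The same then holds with $q$ in place of $p$, so that $u$ and $v$ are separated.
So are $wuu'$ and $wvv'$ for all words $w,u',v'$.
Choose an open interval $U\ni x^*$ such that $T_uU\cup T_vU$ has compact closure in $I^\circ$.
By minimality the open sets $T_w^{-1}(U)$ cover $K\cap J$, and hence finitely many of them do.
Consequently every $x\in K\cap J$ has two returning words $wuu'$ and $wvv'$ of bounded length, which is impossible.

(iii) If $x\in K$ and $y,y'\in R_n(x)$, then $y-y'=P(q)$ for a polynomial $P$ of degree less than $n$ with coefficients in $\set{-1,0,1}$.
If $r$ is a conjugate of $q$ with $|r|>1$, then $P(r)=\varphi_r(y)-\varphi_r(y')$ by (ii) and \eqref{34}.
Hence all conjugates $r$ of $q$ satisfy
\begin{equation}\label{35}
|P(r)|\le C\quad\text{if}\quad|r|\ne1,\qquad|P(r)|\le n\quad\text{if}\quad|r|=1,
\end{equation}
where $C$ depends only on $q$.
If $y\ne y'$, then the norm of $P(q)$ is a non-zero integer. This gives the separation required in Proposition \ref{p32} (b).

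Assume that $z:=1/p$ is steerable, with words of length at most $N$.
Let $(\zeta_n)$ be a symmetric random walk on $\RR$ with $\zeta_0=0$ and steps $\pm1/(2N)$, and let $(\ff_n)$ be its filtration.
We construct an expansion of a point of $K\cap J$ for which $e_n:=\zeta_n-Z(c_1\cdots c_n)$ remains bounded.
If $c_1\cdots c_s$ has been chosen and $x_s\in J$, then we append the first returning word $u$ for $x_s$, in some fixed ordering, such that $1\le|u|\le N$ and $\re(\overline{e_s}\,z^sZ(u))\ge|e_s|$.
(Here the bar is complex conjugation.)
The walk moves by at most $1/2$ in the meantime, so that
\begin{equation*}
|e_{s+|u|}|^2\le|e_s|^2-|e_s|+(N+1)^2 .
\end{equation*}
Therefore $|e_n|$ is bounded by a non-random constant.

If $|u|=|v|$ and $T_u=T_v$, then $Z(u)=Z(v)$, because $p$ is a conjugate of $q$.
Given $\ff_s$, the value of $x_{s+n}$ thus determines $Z(c_1\cdots c_{s+n})$, and confines $\zeta_{s+n}-\zeta_s$ to an interval of bounded length.
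This has probability $O(n^{-1/2})$. Proposition \ref{p32} (b) now gives $K=I$, a contradiction.
\end{proof}

\section{Small arguments}\label{s4}

In this section we fix $0<\theta<\pi/3$ with $\theta/\pi$ irrational. Our aim is the following result.

\begin{proposition}\label{p41}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $|p|>1$, $p\ne q$ and $\arg p\in\set{0,\theta,-\theta}$, then every $x\in J$ has two interior expansions with different values of $\pi_p$.
\item The numbers $e^{\pm i\theta}$ are steerable.
\end{enumerate}
\end{proposition}

By a \emph{wave} we mean a function $\sigma_t=\cos(t\theta+\gamma)$ of $t\in\RR$. As usual, $s^\pm:=\max\set{\pm s,0}$.
Given a wave, the \emph{balances} of a non-empty word $u=u_1\cdots u_n$ are the numbers
\begin{equation*}
B_m:=B_1+\sum_{j=1}^{m-1}(u_j+u_{j+1}-1)\sigma_j,\qquad m=1,\ldots,n,
\end{equation*}
where $B_1:=\sigma_0^+$ if $u_1=1$, and $B_1:=\sigma_0^-$ if $u_1=0$.
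The balance changes only when a digit is repeated.
The \emph{profit} $g(u)$ is $B_n-\sigma_n^-$ if $u_n=1$, and $B_n-\sigma_n^+$ if $u_n=0$. Equivalently,
\begin{equation}\label{41}
2g(u)=\sum_{j=1}^n(2u_j-1)(\sigma_{j-1}+\sigma_j)+|\sigma_0|-|\sigma_n| .
\end{equation}
A word is \emph{solvent} if its balances and its profit are non-negative.

These quantities do not change if we reflect the word and replace $\sigma$ by $-\sigma$.
Furthermore, the last $|v|$ balances and the profit of $uv$ are obtained by adding $g(u)$ to those of $v$, computed for the shifted wave $t\mapsto\sigma_{|u|+t}$.
In this sense, concatenations of solvent words are solvent.

\begin{lemma}\label{l42}
There is an $N_1$ such that for every wave, every $x\in J$ has a solvent returning word of some length $1\le n\le N_1$.
If $\sigma_0,\sigma_1,\sigma_2,\ldots$ are non-zero and distinct, then we may also require that
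\begin{equation}\label{42}
\text{the profit is positive, or $n=2$, or both $\sigma_0\sigma_2<0$ and $\sigma_{n-2}\sigma_n<0$.}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the easy cases.}
Let $\alpha(x)=\beta(x)=2$. By \eqref{41} one of the returning words $100$ and $011$ satisfies
\begin{equation*}
2g=|\sigma_0-2\sigma_2-\sigma_3|+|\sigma_0|-|\sigma_3| .
\end{equation*}
This number is positive. Indeed, if $|\sigma_2|<|\sigma_1|$, then
\begin{equation*}
\sigma_0^2-\sigma_3^2=(4\cos^2\theta-1)(\sigma_1^2-\sigma_2^2)>0.
\end{equation*}
Otherwise $\sigma_2\sigma_3=2\sigma_2^2\cos\theta-\sigma_1\sigma_2>0$, and $2g\ge|2\sigma_2+\sigma_3|-|\sigma_3|>0$.
The word is solvent because $B_1=B_2\ge0$ and $B_3\ge g$.

By Lemma \ref{l21} (ii) and reflection we may henceforth assume that $\beta(x)=1$.
The word $01$ is then returning, and its profit is $\sigma_0^--\sigma_2^-$. If $\sigma_2\ge\min\set{0,\sigma_0}$, then we are done.

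\smallskip
\emph{Step 2: forks.}
A \emph{fork} at time $k\ge0$ is a pair $(u,v)$ of returning words for $x$, of lengths $k$ and $k+2$, with the following properties:
\begin{itemize}
\item $\sigma_{k+2}<\min\set{0,\sigma_k}$;
\item $v$ ends with $1$, and $T_vx\le T_{u01}x$;
\item all balances of $u1$ and of $v$ are non-negative, and the last balance of $v$ is at least $\sigma_k^-$.
\end{itemize}
We denote the last balances of $u1$ and $v$ by $E$ and $W$, respectively.
In the case left open by Step 1 we have the \emph{initial fork}, where $u$ is empty, $v=01$, $E=\sigma_0^+$ and $W=\sigma_0^-$.

Consider any fork, and set $s_j:=\sigma_{k+j}$ and $h:=\pi/(2\theta)>3/2$.
Since $s_2<0$, we may write $s_j=-\cos((j-\xi)\theta)$ with $|\xi-2|<h$.
As $s_0-s_2=2\sin\theta\sin((\xi-1)\theta)$ is positive, we have $\xi>1$.
Let $L$ be the smallest even integer satisfying $L\ge\min\set{2\xi,\xi+h}$. Then $4\le L<\xi+h+2$, and in particular $L+1<\xi+3h$.
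The function $j\mapsto s_j$ is negative on $(\xi-h,\xi+h)$, positive on $(\xi+h,\xi+3h)$ and increasing on $[\xi,\xi+2h]$, and $s_{2\xi}=s_0$. Hence
\begin{equation}\label{43}
s_2,\ldots,s_{L-2}<0,\qquad s_L\ge\min\set{0,s_0},\qquad s_L>0\Longrightarrow s_{L+1}>0 .
\end{equation}

Put $\Sigma_m:=-(s_2+\cdots+s_m)$, with $\Sigma_1:=0$. We claim that
\begin{equation}\label{44}
\Sigma_2,\ldots,\Sigma_{L-2}>0\quad\text{and}\quad\Sigma_{L-1}\ge\cos(3\theta/2)>0 .
\end{equation}
The first part follows from \eqref{43}. For the second we use the formula
\begin{equation*}
\Sigma_{L-1}=\frac{\sin((L-2)\theta/2)}{\sin(\theta/2)}\,\cos\Bigl(\Bigl(\frac{L+1}2-\xi\Bigr)\theta\Bigr).
\end{equation*}
The fraction is at least $1$ because $\theta\le(L-2)\theta/2<\pi/2+\theta$.
Moreover, $-1/2<(L+1)/2-\xi<3/2$ by the definition of $L$ and the inequality $\xi<h+2$. This proves \eqref{44}.

\smallskip
\emph{Step 3: a fork gives either a solvent word or a new fork.}
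Put $\alpha:=\alpha(T_ux)$. The word $u10^\alpha$ is returning. Its last $\alpha$ balances are $E+\Sigma_1,\ldots,E+\Sigma_\alpha$, and its profit is $E+\min\set{\Sigma_\alpha,\Sigma_{\alpha+1}}$.

\emph{Case A: $\Sigma_2,\ldots,\Sigma_{\alpha+1}>0$.} Then $u10^\alpha$ is solvent, and its profit is positive if $\alpha\ge2$.

If we are not in Case A, then \eqref{44} shows that $\alpha\ge L-1$ and
\begin{equation}\label{45}
s_j>0\quad\text{for some}\quad L\le j\le\alpha+1 .
\end{equation}
By repeated use of Lemma \ref{l21} (ii) and (iii), the point $x'':=T_{u(01)^{L/2-1}}x$ lies in $J$, and $\alpha(x'')\ge\alpha-L+2$.
Set $v':=v(01)^{L/2-2}$ and $x':=T_{v'}x$.
Since $T_{01}$ is increasing and fixes $a$, we have $a\le x'\le x''$.
Thus $v'$ is a returning word of length $k+L-2$, with non-negative balances and last balance $W$, and
\begin{equation}\label{46}
\alpha(x')\ge\alpha-L+2 .
\end{equation}

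\emph{Case B: $\beta(x')=1$.} The word $v'01$ is returning. It is solvent, because its profit $W-s_L^-$ is non-negative by \eqref{43}.

\emph{Case C: $\beta(x')=2$.} Then $\alpha(x')\le2$, so that $\alpha\le L$ by \eqref{46}. Now \eqref{45} and \eqref{43} give $s_{L+1}>0$.
Hence the last balance and the profit of the returning word $v'011$ are both equal to $W+s_L\ge0$, and this word is solvent.

\emph{Case D: $\beta(x')\ge3$.} Then $\alpha(x')=1$, so that $\alpha=L-1$ by \eqref{46}, and $s_L>0>s_{L-2}$ by \eqref{45} and \eqref{43}.
Lemma \ref{l21} (iv) yields
\begin{equation*}
T_{u10^{L-1}}x\ge T_{10}x''\ge T_{v'10}x .
\end{equation*}
Therefore, after a reflection, $(v',u10^{L-1})$ is a fork at time $k+L-2$.
For this fork the pair $(E,W)$ is replaced by $(W,E+\Sigma_{L-1})$.

\smallskip
\emph{Step 4: conclusion.}
We start from the initial fork and repeat Step 3. We stop in Cases A--C. We also stop if $W>1$, because then $v$ itself is solvent and has a positive profit.
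As long as we continue we have $E,W\le1$, while $E+W$ increases each time by at least $\cos(3\theta/2)$.
Hence the number of forks is bounded in terms of $\theta$. Since $L<2h+4$, the final word has bounded length.

It remains to check \eqref{42}. Every fork produced by Case D satisfies $W>0$, $s_0>0$ and $\alpha\ge3$. Then $s_L\ge0$, and the profit is positive in each of the Cases A--C.
Consider finally the initial fork. Under the additional hypothesis we have $s_L>\min\set{0,s_0}$.
In Case A the profit is positive or the word has length $2$. In Case C the profit is positive.
In Case B it is positive if $s_0<0$, while for $s_0>0$ we have $s_0s_2<0$ and $s_{L-2}s_L<0$.
\end{proof}

\begin{lemma}\label{l43}
If the wave has a zero $\zeta\in(1/2,5/2]$, then for every $x\in J$ one of the words $10^{\alpha(x)}$ and $01^{\beta(x)}$ is solvent and has a positive profit.
\end{lemma}

\begin{proof}
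By reflection we may assume that $\sigma_t=\sin((\zeta-t)\theta)$.
The balances and the profit of $10^{\alpha(x)}$ are among the numbers $\sigma_0-\sum_{j=2}^m\sigma_j$, $m\ge1$, and
\begin{equation*}
2\sin\frac\theta2\Bigl(\sigma_0-\sum_{j=2}^m\sigma_j\Bigr)=F(\zeta)-\cos\bigl((m+\tfrac12-\zeta)\theta\bigr),
\end{equation*}
where
\begin{equation*}
F(\zeta):=\cos\bigl((\zeta-\tfrac12)\theta\bigr)-\cos\bigl((\zeta+\tfrac12)\theta\bigr)+\cos\bigl((\zeta-\tfrac32)\theta\bigr).
\end{equation*}
We have $F(1/2)=1$ and
\begin{equation*}
F(5/2)=1+2\sin\frac\theta2\Bigl(\sin\frac{5\theta}2-\sin\frac\theta2\Bigr)>1.
\end{equation*}
Since $F$ is a multiple of a wave, its zeros are $\pi/\theta>3$ apart. It is therefore positive, and hence concave, on $[1/2,5/2]$. It follows that $F(\zeta)>1$.
\end{proof}

\begin{lemma}\label{l44}
For every wave $\sigma$ there is an $N(\sigma)$ such that every $x\in J$ has a solvent returning word of length at most $N(\sigma)$ with a positive profit.
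\end{lemma}

\begin{proof}
As $\theta/\pi$ is irrational, $\sigma_n$ vanishes for at most one integer $n$, and an equality $\sigma_m=\sigma_n$ with $m\ne n$ determines $m+n$.
Hence from some index $n_0$ on the numbers $\sigma_n$ are non-zero and distinct.

We concatenate words given by Lemma \ref{l42}, subject to \eqref{42} once the total length has reached $n_0$.
We stop if one of them has a positive profit.
We also stop if, at the current length $n$, the wave has a zero in $(n+1/2,n+5/2]$; in that case we append the word of Lemma \ref{l43}.

Suppose that we pass from $n\ge n_0$ to $n'$ and do not stop at $n'$.
Then there is no zero in $(n',n'+1/2]$. If $n'=n+2$, this holds because we did not stop at $n$. Otherwise there is a zero in $(n'-2,n')$ by \eqref{42}, and the zeros are more than $3$ apart.
Thus there is no zero in $(n',n'+5/2]$, and by \eqref{42} the next word has length $2$ or a positive profit.
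Since steps of length $2$ cannot skip a half-open interval of length $2$, the process stops after a time that is bounded independently of $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p41}]
(i) For a sequence $c$ put $d_j(c):=c_j+c_{j+1}-1$. Any two sequences satisfy
\begin{equation}\label{47}
\sum_{j=1}^\infty\frac{d_j(c)-d_j(c')}{p^j}=(1+p)\bigl(\pi_p(c)-\pi_p(c')\bigr)+c_1'-c_1 .
\end{equation}

Let first $p>1$. By Lemma \ref{l21} (i), $x$ has an interior expansion $c$ made of words $01^j$, and another one $c'$ made of words $10^j$, with $j\ge1$.
Then $d_j(c)\ge0\ge d_j(c')$ for all $j$. The left side of \eqref{47} is equal to $1$ for $p=q$, and it is strictly decreasing in $p$.
Hence $\pi_p(c)\ne\pi_p(c')$ if $p\ne q$.

Now let $1/p=\rho e^{i\theta}$; the other sign follows by complex conjugation.
Applying Lemma \ref{l44} repeatedly to $\sigma_t=\sin t\theta$ and its shifts, we get an interior expansion $c$ whose balances $B_m=\sum_{j<m}d_j(c)\sin j\theta$ are non-negative and not all zero.
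By partial summation,
\begin{equation*}
\im\sum_{j=1}^\infty\frac{d_j(c)}{p^j}=(1-\rho)\sum_{m=1}^\infty B_{m+1}\rho^m>0 .
\end{equation*}
The wave $-\sigma$ gives an interior expansion $c'$ satisfying the opposite inequality.
Thus the left side of \eqref{47} is not real, and $\pi_p(c)\ne\pi_p(c')$.

(ii) It suffices to consider $z=e^{i\theta}$. For $|w|=1$ take $\sigma_t:=\re(we^{i(t+1/2)\theta})$.
By \eqref{41}, $g(u)/\cos(\theta/2)$ is the left side of \eqref{21} with
\begin{equation*}
V(w):=\frac{|\re(we^{i\theta/2})|}{2\cos(\theta/2)}.
\end{equation*}
We conclude by Lemmas \ref{l44} and \ref{l23}.
\end{proof}

\section{A maximum principle}\label{s5}

Given $z\in\CC$, a word $u$ of length $n$ and a digit $d$, we set
\begin{equation*}
Q(u,d):=(1-z)\sum_{j=1}^nu_jz^{j-1}+dz^n .
\end{equation*}
This number depends only on $z$ and on the sequence $ud^\infty$.
For $x\in J$ let $\qq(x)$ be the set of all $Q(u,d)$ where $u$ is returning for $x$ and $2\le|u|\le N_0+3$.
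Considering the sequences $10^\infty$, $01^\infty$, $0110^\infty$ and $1010^\infty$, we infer from Lemma \ref{l21} (i) that $\qq(x)$ contains
\begin{itemize}
\item $1-z$ and $z$ in all cases;
\item $z-z^3$ if $\beta(x)\le2$;
\item $(1-z)(1+z^2)$ if $\alpha(x)=1$.
\end{itemize}
By Lemma \ref{l21} (ii) at least one of the last two conditions holds.

\begin{lemma}\label{l51}
Let $z$ be non-real, $\re z<-1/2$ and $|z|^2\ge1/2$.
For every $x\in J$ and every complex $\omega\ne0$ there is a $Q\in\qq(x)$ with $\re(\omega Q)<0$.
\end{lemma}

\begin{proof}
Put $t:=-2\re z>1$ and $\mu:=|z|^2$. From $z^2=-tz-\mu$ we obtain
\begin{align*}
z-z^3&=-(t-1)(t+1+\mu)\,z-t\mu\,(1-z),\\
(1-z)(1+z^2)&=-t(t+1+\mu)\,z-(\mu+t\mu-1)(1-z).
\end{align*}
All four coefficients of $z$ and $1-z$ on the right are negative.
Since $z$ is not real, $\re(\omega z)$ and $\re(\omega(1-z))$ do not both vanish. If neither of them is negative, then both left sides have the required sign.
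\end{proof}

\begin{proposition}\label{p52}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $|p|>1$ and there exists a $p$-flat invariant set, then
\begin{equation}\label{51}
\bigl(|p|^2-|p|^{-2}\bigr)|p-2|^2\le1\quad\text{and}\quad\re\frac1p\ge-\frac12 .
\end{equation}
\item Every non-real $z$ with $|z|=1$ and $\re z<-1/2$ is steerable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $K$ be $p$-flat, $z:=1/p$ and $\psi:=(p-1)\varphi_p$.
If $u$ is returning for $x\in K\cap J$, then \eqref{34} gives
\begin{equation*}
\psi(x)-Q(u,d)=z^{|u|}\bigl(\psi(T_ux)-d\bigr).
\end{equation*}
Choose $x\in K\cap J$ and a digit $d$ for which $|\psi(x)-d|$ is maximal. The maximum is at least $1/2$.
The reflection of $K$ is also $p$-flat, and its function takes the value $1-\psi(x)$ at $\overline x$. We may therefore assume that $d=0$.
With $\omega:=1/\psi(x)$ we get
\begin{equation}\label{52}
|1-\omega Q|\le|z|^2\quad\text{for all}\quad Q\in\qq(x).
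\end{equation}
We may eliminate $\omega$ by means of the identity
\begin{equation*}
2z-1=z\bigl(1-\omega(1-z)\bigr)-(1-z)(1-\omega z).
\end{equation*}
It yields $|2z-1|\le|z|^2(|z|+|1-z|)$, i.e., $|p|^2|p-2|\le1+|p-1|$. Therefore
\begin{equation*}
|p|^4|p-2|^2\le2+2|p-1|^2=|p|^2+|p-2|^2,
\end{equation*}
which is the first inequality of \eqref{51}.
Since $|p-2|^2>5$ when $\re p\le0$, it implies that
\begin{equation}\label{53}
|p|^2<1.11\quad\text{if}\quad\re p\le0 .
\end{equation}

Assume that $\re z<-1/2$. By \eqref{52} we have $\re(\omega Q)>0$ for all $Q\in\qq(x)$.
Taking $Q=z$ and $Q=1-z$ we see that $z$ is not real. In view of \eqref{53} this contradicts Lemma \ref{l51}.

(ii) We apply Lemma \ref{l23} with $V(w):=-|\re(w\ell)|$, where $\ell:=z/(1-z)$.
By reflection, which changes the sign of $Z$, we may assume that $\re(w\ell)\le0$. Since
\begin{equation*}
2\ell\,Q(u,d)=Z(u)+\ell+(2d-1)\ell z^{|u|},
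\end{equation*}
the left side of \eqref{21} is at least $2\re(w\ell\,Q(u,d))$ for both digits $d$.
By Lemma \ref{l51} with $\omega:=-w\ell$, this is positive for some $d$ and some returning word $u$ of length at most $N_0+3$.
\end{proof}

\section{Proof of Theorem \ref{t13}}\label{s6}

Assume that $q$ is not a universal base. Then $q>\sqrt[3]2$ by Theorem \ref{t11} (ii), and there is a minimal set $K\ne I$ by Lemma \ref{l22}.
Part (i) of the theorem follows from Proposition \ref{p33} (i).

\begin{lemma}\label{l61}
If $p\ne q$ is a conjugate of $q$ with $|p|\ge1$, then
\begin{equation*}
|p|^2-|p|^{-2}<\frac13,\qquad|p|<1.09,\qquad|\re p|<0.56,\qquad\Bigl|\re\frac1p\Bigr|\le\frac12 .
\end{equation*}
\end{lemma}

\begin{proof}
Let first $|p|=1$. Since $p$ is not a root of unity, Propositions \ref{p33} (iii), \ref{p41} (ii) and \ref{p52} (ii) show that $|\re p|\le1/2$.

By Proposition \ref{p33} (ii), all conjugates of modulus $>1$ satisfy \eqref{51} and \eqref{53}.
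Let $|p|>1$, and assume that $|\arg p|<\pi/3$.
Since $K$ is $p$-flat, Proposition \ref{p41} (i) shows that $\arg p$ is a non-zero rational multiple of $\pi$.
Then $p$ and its complex conjugate are different conjugates of $q$ having the same $k$th power for some $k$.
Hence $q$ has some degree $j\ge2$ over $\QQ(q^k)$.
Its minimal polynomial over this real field divides $X^k-q^k$, so that its constant term is $\pm q^j$.
Thus $q^j\in\QQ(q^k)$, and this minimal polynomial is $X^j-q^j$.
One of its roots is a conjugate of $q$ of modulus $q$ with negative real part.
Now \eqref{53} gives $q^2<1.11$, contradicting $q>\sqrt[3]2$.

We have shown that $\re p\le|p|/2$. Consequently $|p-2|^2\ge|p|^2-2|p|+4>3$, and the first two inequalities follow from \eqref{51}.
So do the upper bounds $\re p<0.56$ and $\re(1/p)\le1/2$.
Finally, $\re(1/p)\ge-1/2$ by \eqref{51}, and if $\re p\le0$, then $\re p\ge-|p|^2/2>-0.56$ by \eqref{53}.
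\end{proof}

\begin{lemma}\label{l62}
The number $1/q$ is not a conjugate of $q$.
\end{lemma}

\begin{proof}
Assume the contrary. The number $\tau_0:=q+1/q\in(2,\sqrt5)$ is an algebraic integer. Let $H$ be its minimal polynomial, of degree $n$.
Each other root of $H$ has the form $\tau=p+1/p$, where $p$ is as in Lemma \ref{l61}. Therefore
\begin{equation*}
|\re\tau|<1.06\quad\text{and}\quad|\im\tau|\le|p|-|p|^{-1}<\frac16 .
\end{equation*}
Setting $w:=|\tau|^2<1.16$ we obtain
\begin{equation*}
|\tau^3-\tau|^2=w\bigl((w-1)^2+4(\im\tau)^2\bigr)\le w(w-1)^2+\frac w9<0.22 .
\end{equation*}
Indeed, $w(w-1)^2$ is at most $4/27$, $0.096$ and $0.03$ on the intervals $[0,0.6]$, $[0.6,1]$ and $[1,1.16]$, respectively.
Since $|\tau_0^3-\tau_0|^2<80$ and $H$ has no integer root, it follows that
\begin{equation}\label{61}
1\le|H(-1)H(0)H(1)|^2<80\cdot0.22^{\,n-1}.
\end{equation}
Hence $n\le3$. We cannot have $n\le2$, because then $0<|H(2)|<3.06(\sqrt5-2)<1$.

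Thus $n=3$. The right side of \eqref{61} is less than $4$, so that each of $H(-1)$, $H(0)$, $H(1)$ is equal to $\pm1$.
Since $\tau_0$ is the only root of $H$ in $[2,\infty)$, we have $H(2)<0<H(\sqrt5)$.
On the other hand, every monic cubic satisfies
\begin{equation*}
H(2)=6+3H(1)-3H(0)+H(-1).
\end{equation*}
This forces $H(\pm1)=-1$ and $H(0)=1$, i.e., $H=X^3-2X^2-X+1$.
But then $H(\sqrt5)=4\sqrt5-9<0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t13}]
Part (ii) is Lemma \ref{l62}.
If $q$ had a conjugate on the unit circle, then its minimal polynomial would be reciprocal, contradicting (ii).
Hence (iii) follows from Lemma \ref{l61}.
\end{proof}

\section{Proof of Theorem \ref{t12} and Corollary \ref{c14}}\label{s7}

\begin{proof}[Proof of Theorem \ref{t12}]
Assume that $q$ is not a universal base. Choose a minimal set $K\ne I$ and a point $x\in K\cap J$.
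By Theorem \ref{t13}, $q$ has no conjugate on the unit circle.
By \eqref{35} the differences of points of $R_n(x)$ are therefore algebraic integers of $\QQ(q)$ whose conjugates are all bounded independently of $n$.
There are only finitely many such numbers, so that $\sup_n|R_n(x)|<\infty$.

Conversely, let $q$ be a universal base. Then it is not a Pisot number by Theorem \ref{t11} (i).
Feng \cite[Theorem 1.1]{Feng} proved that for non-Pisot $1<q<2$ the values at $q$ of the polynomials with coefficients in $\set{-1,0,1}$ are dense in $\RR$.
Given $k$, we may thus choose successively $k$ such polynomials $P_i$, with disjoint supports, satisfying $0<|P_i(q)|<1/k$.
Let $n$ exceed their degrees.
There is a polynomial of degree less than $n$ with coefficients in $\set{0,1}$ to which any subfamily of the $P_i$ may be added without leaving this class.
The subset sums of the $P_i(q)$ take at least $k+1$ values, and they lie in an interval of length less than $1<|I|$.
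Hence $|R_n(y)|>k$ for all $y$ in a non-empty open set $U\subseteq I^\circ$.
Every interior point $x$ has a universal expansion, and so some $R_m(x)$ meets $U$. Then $|R_{m+n}(x)|>k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c14}]
If $q$ is not a universal base, then $q>\sqrt[3]2>1.09$, so that $q$ is a Perron unit by Theorem \ref{t13}. This proves (a). Cases (b) and (c) follow from parts (ii) and (iii) of that theorem.

Let $A$ be the set of the numbers $\sum_{i=0}^n\pm q^i$, and let $x$ be the midpoint of $I$.
We have $2(T_ux-x)\in A$ for every non-empty word $u$.
Since $x$ has a universal expansion, its orbit is dense in $I$, and the closure of $A$ contains $[-r,r]$ with $r=1/(q-1)>1$.
As $qA\pm1\subseteq A$, it also contains $[-qr-1,qr+1]$. Iterating this step we obtain the whole line.
\end{proof}

\end{document}
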